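\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\title[The Weyl remainder on Liouville tori]{A short proof of the $O(\lambda^{2/3})$ remainder estimate on Liouville tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Area}{\operatorname{Area}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\begin{document}

\begin{abstract}
H.~Lapointe proved that the remainder in Weyl's law on a Liouville torus is $O(\lambda^{2/3})$, provided that the curve traced by the action integrals has only ordinary inflection points and that several Diophantine conditions hold. We give a short proof which makes no use of the Diophantine conditions. For fixed $\lambda$, the remainder is expressed through the eigenvalues of two independent operators on a circle. These are located by the min--max principle, and the resulting sums are estimated by van der Corput's second derivative test. The quantization rules of Kosygin, Minasov and Sinai, on which the original proof rests, are not needed.
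\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Liouville tori}
Consider the torus $T=\R^2/(a_1\Z\oplus a_2\Z)$ equipped with a Liouville metric
\[
ds^2=(U_1(q_1)-U_2(q_2))(dq_1^2+dq_2^2),
\]
where $U_i$ is a smooth function on the circle $\R/a_i\Z$.

\begin{definition}
A smooth function on a circle is a \emph{single well} if its only critical points are one nondegenerate minimum and one nondegenerate maximum. We denote by $\Omega$ the set of pairs $(U_1,U_2)$ of single wells with $\min U_1>\max U_2$.
\end{definition}

This is the class studied in \cite{L}. Let $c_1>c_2>c_3>c_4$ be the numbers $\max U_1$, $\min U_1$, $\max U_2$, $\min U_2$. The action integrals
\[
F_1(c)=\int_0^{a_1}(U_1-c)_+^{1/2}\,dq_1,\qquad
F_2(c)=\int_0^{a_2}(c-U_2)_+^{1/2}\,dq_2
\]
trace a plane curve $\gamma=(F_1(c),F_2(c))$, $c_4\le c\le c_1$, which is smooth except at $c_2$ and $c_3$. Its curvature is denoted by $\kappa(c)$.

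\subsection{The remainder in Weyl's law}
Let $N(\lambda)$ be the number of Laplace eigenvalues not exceeding $\lambda^2$, counted with multiplicity, and put
\[
R(\lambda)=N(\lambda)-\frac{\Area(T)}{4\pi}\lambda^2 .
\]
On every closed surface $R(\lambda)=O(\lambda)$ \cite{H}, and $R(\lambda)=o(\lambda)$ if the periodic geodesics have measure zero \cite{DG}. For a flat torus, estimating $R$ is a lattice point problem, and the bound $O(\lambda^{2/3})$ goes back to Sierpi\'nski and van der Corput \cite{vdC}. Colin de Verdi\`ere \cite{CdV2} obtained the same bound for generic convex spheres of revolution.

The spectrum of a Liouville torus was analysed by Kosygin, Minasov and Sinai \cite{KMS} and by Bleher, Kosygin and Sinai \cite{BKS}; see also \cite{V,P}. Lapointe \cite{L} proved that $R(\lambda)=O(\lambda^{2/3})$ for \emph{nondegenerate} metrics, those for which $\kappa$ has only simple zeros and three Diophantine conditions hold (Definition \ref{nondeg}). His proof starts from the asymptotics of a two-parameter Sturm--Liouville problem \cite[Theorem 6.1]{KMS}. It then counts shifted lattice points in three sectors bounded by $\gamma$, using Poisson summation, stationary phase and continued fractions.

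\subsection{Main results}
We prove Lapointe's estimate under the first of his four conditions alone.

\begin{theorem}\label{thm1}
Let $(U_1,U_2)\in\Omega$, and suppose that all zeros of $\kappa$ in $[c_4,c_3)\cup(c_2,c_1]$ are simple. Then
\[
R(\lambda)=O(\lambda^{2/3}).
\]
In particular, this holds on every nondegenerate Liouville torus.
\end{theorem}

The density theorem of \cite{L} also has a short proof, in the following form.

\begin{theorem}\label{thm2}
If $(U_1,U_2)\in\Omega$, then $(U_1+s,U_2)$ is nondegenerate for almost every $s>0$. Hence nondegenerate metrics are dense in $\Omega$ in the $C^\infty$ topology.
\end{theorem}

\begin{remark}
By \cite[\S3.4]{L}, the hypothesis of Theorem \ref{thm1} is an open condition. The estimate therefore holds on an open dense subset of $\Omega$, whereas the nondegenerate metrics form a set of first category.
\end{remark}

Three observations shorten the proof of Theorem \ref{thm1}. First, when $\lambda$ is fixed, the two separated equations decouple completely. Second, the eigenvalues of each equation can be compared, index by index, with those of a free circle or of a harmonic oscillator. This requires no asymptotics of solutions and no connection formulas. Third, if lattice points are counted along rows and columns, the sides of the sectors never appear, and neither do the Diophantine conditions attached to them.

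The individual tools are classical. The splitting in Section \ref{separation} is Dirichlet's hyperbola method. The change of variable to a harmonic oscillator is the comparison method of Miller and Good \cite{MG}, which extends Langer's; rigorous treatments are in \cite{O,DMY}. We combine it with the localization and min--max argument that Simon \cite{S} used for low-lying eigenvalues. Section \ref{sawtooth} is van der Corput's method. That an ordinary inflection point of any slope is compatible with the exponent $2/3$ is known for smooth domains from \cite{CdV1}. Apart from standard calculus and spectral theory, we quote only the two textbook inequalities \eqref{ET} and \eqref{VDC}.

Throughout, $\lambda$ is large and $h=1/\lambda$. The constants in $O$, $\ll$ and $\asymp$ may depend on the metric, but not on $\lambda$ or on the index of an eigenvalue.

\section{Eigenvalues of a Liouville torus}
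In Section \ref{actions} we collect the properties of the action integrals, and in Section \ref{conditions} those of $\gamma$. Section \ref{separation} reduces the problem to one dimension, and Section \ref{oned} locates the one-dimensional eigenvalues.

\subsection{Action integrals}\label{actions}
For a single well $V$ with minimum $v_-$ and maximum $v_+$, set
\[
A(E)=\frac1\pi\int (E-V)_+^{1/2}\,dx,\qquad
\delta(E)=\min(|E-v_-|,|E-v_+|).
\]
The function $A$ is continuous. Since the critical points are nondegenerate,
\begin{equation}\label{morse}
V'(x)^2\asymp\delta(V(x)).
\end{equation}
The next lemma is well known (compare \cite[Theorem 3.2]{KMS}).

\begin{lemma}\label{action}
On $[v_-,v_+)\cup(v_+,\infty)$ the function $A$ is smooth and $A'>0$. On $(v_+,\infty)$ we have $A''<0$. As $E\to v_+$,
\[
A'(E)\asymp\log(1/\delta(E)),\qquad |A''(E)|\asymp 1/\delta(E).
\]
\end{lemma}

\begin{proof}
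The signs for $E>v_-$ follow by differentiating under the integral. Split the integral by a partition of unity. Away from the critical points, $V$ is a coordinate, and the contribution is a convolution with a test function, hence smooth.

Near a critical point write $V=v_\pm\mp y^2$. Only the even part of the resulting density matters, and it has the form $\omega(y^2)$ with $\omega\in C_0^\infty(\R)$ and $\omega(0)>0$. At $E=v_-+s$ the minimum contributes $s\int_{-1}^1(1-z^2)^{1/2}\omega(sz^2)\,dz$. This is smooth for $s\ge0$ and has positive derivative at $0$. At $E=v_++\delta$ and $E=v_+-\delta$, the contribution of the maximum has $E$-derivative
\[
\frac12\int_\R\frac{\omega(z^2)\,dz}{(z^2+\delta)^{1/2}}
\qquad\text{and}\qquad
\frac12\int_\R\frac{\omega(z^2+\delta)\,dz}{(z^2+\delta)^{1/2}}
\]
respectively; in the second case we substituted $y^2=z^2+\delta$. Both expressions are smooth for $\delta>0$. As $\delta\to0$, they are asymptotic to $\frac12\omega(0)\log(1/\delta)$, and their $\delta$-derivatives to $-\omega(0)/(2\delta)$.
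\end{proof}

Fix $c_0\in(c_3,c_2)$ and put
\[
V_1=c_0-U_1,\qquad V_2=U_2-c_0 .
\]
These are strictly negative single wells, and they play symmetric roles. Their actions satisfy $F_1(c)=\pi A_1(c_0-c)$ and $F_2(c)=\pi A_2(c-c_0)$.

\subsection{Nondegeneracy conditions}\label{conditions}
A real number $\alpha$ is called \emph{typical} if, for some $\tau>0$, we have $|k_1+\alpha k_2|\gg|k_2|^{-1}\log(1+|k_2|)^{-\tau}$ for all integers $k_1$ and $k_2\ne0$. Almost every number is typical, by the Borel--Cantelli lemma.

\begin{definition}[\cite{L}]\label{nondeg}
A pair in $\Omega$ is \emph{nondegenerate} if
\begin{enumerate}
\item $\kappa$ has finitely many zeros in $[c_4,c_3)\cup(c_2,c_1]$, all simple;
\item $F_2'/F_1'$ is typical at these zeros;
\item $F_2'/F_1'$ is typical at $c_1$ and $c_4$;
\item $F_2/F_1$ is typical at $c_2$ and $c_3$.
\end{enumerate}
\end{definition}

Conditions (2)--(4) will occur only in Section \ref{density}. The arc $c\ge c_0$ of $\pi^{-1}\gamma$ is the graph of the function $g$ on $[0,A_1(0)]$ defined by
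\[
g(A_1(E))=A_2(-E),\qquad \min V_1\le E\le0 .
\]
Exchanging the indices gives the other arc. Let $b=A_1(\max V_1)$.

\begin{lemma}\label{curve}
The function $g$ is smooth except at $b$, its derivative is bounded, and $|g''(t)|\to\infty$ as $t\to b$. Under the hypothesis of Theorem \ref{thm1}, $g''$ has finitely many zeros, all simple. In particular, $g'$ is then piecewise monotone.
\end{lemma}

\begin{proof}
At $t=A_1(E)$ we have
\begin{equation}\label{gprime}
g'=-\frac{A_2'(-E)}{A_1'(E)},\qquad
g''=\frac{A_2''(-E)A_1'(E)+A_2'(-E)A_1''(E)}{A_1'(E)^3}.
\end{equation}
Since $-E\ge0>\max V_2$, the first sentence follows from Lemma \ref{action}, as does $g''<0$ for $t>b$. For $t<b$, the zeros of $g''$ are those of $\kappa$ in $(c_2,c_1]$, with the same orders. Simple zeros are isolated, and they cannot accumulate at $b$.
\end{proof}

\subsection{Separation of variables}\label{separation}
Let $\mu^{(i)}_0\le\mu^{(i)}_1\le\cdots$ be the eigenvalues of $P_i=-h^2\,d^2/dx^2+V_i$ on $\R/a_i\Z$, and put
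\[
n_i(E)=\#\{k:\mu_k^{(i)}\le E\},\qquad r_i(E)=n_i(E)-\lambda A_i(E).
\]

\begin{lemma}\label{identity}
We have $R(\lambda)=\Sigma_1+\Sigma_2+I_1+I_2-r_1(0)r_2(0)$, where
\[
\Sigma_1=\sum_{\mu_k^{(1)}\le0}r_2(-\mu_k^{(1)}),\qquad
I_1=\lambda\int_{\min V_1}^0r_1(E)\,A_2'(-E)\,dE,
\]
and $\Sigma_2$, $I_2$ are obtained by exchanging the indices.
\end{lemma}

\begin{proof}
By the min--max principle, $N(\lambda)$ is the largest dimension of a subspace of $H^1(T)$ on which
\[
\int\big(h^2|\partial_1u|^2+h^2|\partial_2u|^2-(U_1-U_2)|u|^2\big)\,dq_1dq_2\le0 .
\]
This is the quadratic form of $P_1\otimes1+1\otimes P_2$. Hence $N(\lambda)$ is the measure of the half-plane $\{E_1+E_2\le0\}$ for $dn_1\otimes dn_2$. In a half-plane at least one coordinate is nonpositive, so
\[
N(\lambda)=\int_{E\le0}n_2(-E)\,dn_1(E)+\int_{E\le0}n_1(-E)\,dn_2(E)-n_1(0)n_2(0).
\]
The set $\{p^2+V_i\le E\}$ has area $2\pi A_i(E)$, and $\{p_1^2+V_1+p_2^2+V_2\le0\}$ has volume $\pi\Area(T)$. Therefore the same formula, with $\lambda A_i$ in place of $n_i$, gives $\lambda^2\Area(T)/4\pi$.

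Subtract the two formulas. After an integration by parts, the first integrals differ by
\[
\int_{E\le0}r_2(-E)\,dn_1+\lambda\int_{E\le0}A_2(-E)\,dr_1=\Sigma_1+I_1+\lambda A_2(0)r_1(0),
\]
and similarly for the second ones. The products differ by $\lambda A_2(0)r_1(0)+\lambda A_1(0)r_2(0)+r_1(0)r_2(0)$.
\end{proof}

\subsection{Eigenvalues in one dimension}\label{oned}
We drop the index $i$. Define the Bohr--Sommerfeld energies $E_k$, $k\ge0$, by
\[
\lambda A(E_k)=t_k,\qquad
t_k=\begin{cases}k+\frac12&\text{if }k+\frac12<\lambda A(v_+),\\[2pt]
2\lceil k/2\rceil&\text{otherwise.}\end{cases}
\]
Since $k\le t_k\le k+1$ and $A'\gg1$ on bounded ranges of energies, the $E_k$ are nondecreasing, with gaps $O(h)$ on such ranges, and $E_0=v_-+O(h)$.

\begin{prop}\label{BS}
For any fixed $L$, and all $k$ with $E_k\le L$,
\[
|\mu_k-E_k|\ll\frac{h^2}{h+\delta(E_k)} .
\]
\end{prop}

\begin{proof}
Write $E=E_k$, $\delta=\delta(E)$, $Q=E-V$ and $\cE(u)=\int(h^2u'^2-Qu^2)\,dx$, for real $u$. By \eqref{morse},
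\begin{equation}\label{Qprime}
Q'^2\ll\delta+|Q| .
\end{equation}
By the min--max principle, $|\mu_k-E|\le\epsilon$ as soon as $\cE(u)\le\epsilon\|u\|^2$ on a subspace of dimension $k+1$, and $\cE(u)\ge-\epsilon\|u\|^2$ on a subspace of codimension at most $k$.

We find these subspaces by a Liouville transformation $y=\phi(x)$, $\phi'>0$. Let $\{\phi\}=\phi'''/\phi'-\frac32(\phi''/\phi')^2$ be the Schwarzian derivative. The function $u=\phi'^{-1/2}\,w\circ\phi$ satisfies $u''+\frac12\{\phi\}u=\phi'^{3/2}\,w''\circ\phi$. Consequently, if $Q=\phi'^2\,Q_0\circ\phi$, then
\begin{equation}\label{liouville}
\cE_0(w):=\int(h^2w'^2-Q_0w^2)\,dy=\cE(u)-\frac{h^2}2\int\{\phi\}u^2\,dx
\end{equation}
for periodic or compactly supported functions. We also note that
\begin{equation}\label{wkb}
\xi'=|Q|^{1/2}\quad\Longrightarrow\quad\{\xi\}=\frac{Q''}{2Q}-\frac{5Q'^2}{8Q^2},
\end{equation}
which by \eqref{Qprime} is $O(1/\delta)$ wherever $|Q|\gg\delta$. Let $K$ be a large constant.

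\smallskip
\emph{Case 1: $E>v_+$ and $\delta\ge Kh$.} Here $Q\ge\delta$. Take $\phi'=Q^{1/2}$ and $Q_0=1$. The variable $y$ runs over a circle of length $\pi A(E)=2\pi h\lceil k/2\rceil$, on which $\cE_0$ has the eigenvalues $j^2/\lceil k/2\rceil^2-1$, $j\in\Z$. The one with index $k$ is zero. So $\cE_0\le0$ on a subspace of dimension $k+1$, and $\cE_0\ge0$ on a subspace of codimension $k$. By \eqref{liouville} and \eqref{wkb}, $|\mu_k-E|\ll h^2/\delta$.

\smallskip
\emph{Case 2: $E<v_+$ and $\delta\ge Kh$.} Since $K$ is large, $t_k=k+\frac12$. Take
\[
Q_0(y)=\ell^2-y^2\ \text{ on }\R,\qquad \ell^2=2A(E)=(2k+1)h .
\]
Then $\cE_0$ has the eigenvalues $2(j-k)h$, $j\ge0$, with Hermite functions $H_j$ as eigenfunctions. Cut the circle at the maximum of $V$. On the resulting interval $J$, the function $Q$ first increases and then decreases, and it has two zeros $x_-<x_+$. Define $\phi$ on $J$ by
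\begin{equation}\label{phi}
\int_{x_-}^x|Q|^{1/2}=\int_{-\ell}^{\phi(x)}|Q_0|^{1/2}.
\end{equation}
By the choice of $\ell$, we have $\phi(x_\pm)=\pm\ell$, and hence $Q=\phi'^2\,Q_0\circ\phi$. Lemma \ref{schwarz} below shows that $\phi$ is smooth, $\phi'>0$, and $\{\phi\}=O(1/\delta)$.

Fix a smooth $\theta$ equal to $0$ on $[-\frac14,\infty)$ and to $\frac\pi2$ on $(-\infty,-\frac12]$. Put $\chi=\cos\theta(Q/\delta)$ and $\tilde\chi=\sin\theta(Q/\delta)$. Then $\chi$ vanishes near the cut, $Q\le-\delta/4$ on the support of $\tilde\chi$, and $\chi'^2+\tilde\chi'^2\ll1/\delta$ by \eqref{Qprime}. Expanding the derivatives gives the localization formula
\begin{equation}\label{ims}
\cE(u)=\cE(\chi u)+\cE(\tilde\chi u)-h^2\int(\chi'^2+\tilde\chi'^2)u^2\,dx .
\end{equation}
Let $\epsilon=C h^2/\delta$, with $C$ large enough to absorb the last terms of \eqref{liouville} and \eqref{ims} together. For large $K$ we have $\epsilon\le\delta/4$.

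Given $u$ on the circle, let $w$ be the compactly supported function corresponding to $\chi u$. Since $\cE(\tilde\chi u)\ge0$, we get $\cE(u)\ge\cE_0(w)-\epsilon\|u\|^2$. The $k$ linear conditions $w\perp H_0,\dots,H_{k-1}$ make $\cE_0(w)\ge0$. Thus $\mu_k\ge E-\epsilon$.

Conversely, let $w$ lie in the span of $H_0,\dots,H_k$, and let $u=\phi'^{-1/2}\,w\circ\phi$ on $J$. Transport $\chi$ and $\tilde\chi$ to $\phi(J)$, extend them to $\R$ by $0$ and $1$, and apply the localization formula to $\cE_0(w)$. In the variable $x$, its last term is exactly that of \eqref{ims}. Moreover, $Q_0w^2\,dy=Qu^2\,dx$ on $\phi(J)$, and $Q_0<0$ outside $\phi(J)$. With norms taken on $J$, we obtain
\[
0\ge\cE_0(w)\ge\cE(\chi u)+\tfrac\delta4\|\tilde\chi u\|^2-\epsilon\|u\|^2\ge\cE(\chi u)-\epsilon\|\chi u\|^2 .
\]
The map $w\mapsto\chi u$ is injective, because $w$ is analytic. Thus $\mu_k\le E+\epsilon$.

\smallskip
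\emph{Case 3: $\delta<Kh$.} Take the nearest indices $k'<k<k''$ covered by the previous cases. Their energies are $E+O(h)$, so $\mu_{k'}\le\mu_k\le\mu_{k''}$ gives $\mu_k=E+O(h)$. If $E$ is near $v_-$, there is no such $k'$, and we use $\mu_k\ge v_-$ instead.
\end{proof}

\begin{lemma}\label{schwarz}
The map $\phi$ in \eqref{phi} is smooth, $\phi'>0$, and $\{\phi\}=O(1/\delta)$ on $J$, uniformly for $v_-<E<v_+$.
\end{lemma}

\begin{proof}
We use the chain rule $\{f\circ\phi\}=\phi'^2\{f\}\circ\phi+\{\phi\}$.

Near $x_-$, rescale by $x=x_-+\sqrt\delta\,s$ and $Q=\delta q(s)$. Then $q(0)=0$, $q'(0)\asymp1$ by \eqref{morse}, and each higher derivative of $q$ is uniformly bounded. So on a fixed small interval $|s|\le s_0$ the function
\[
\zeta_q(s)=s\left(\int_0^1\Big(\frac{q(zs)}{zs}\Big)^{1/2}z^{1/2}\,dz\right)^{2/3}
\]
has uniformly bounded derivatives, and $\zeta_q'\asymp1$. It satisfies $\int_0^s|q|^{1/2}=\zeta_q|\zeta_q|^{1/2}$. In the same way, put $y=-\ell+\ell\sigma$, so that $Q_0=\ell^2q_0(\sigma)$ with the fixed function $q_0=\sigma(2-\sigma)$. Equation \eqref{phi} becomes
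\[
\sigma=\zeta_{q_0}^{-1}\big((\delta/\ell^2)^{2/3}\zeta_q(s)\big).
\]
Here $\ell^2=2A(E)\gg E-v_-\ge\delta$. Hence, after decreasing $s_0$, the function $\sigma(s)$ is smooth, with positive derivative and bounded Schwarzian. In the variable $x$ this says $\{\phi\}=O(1/\delta)$. The same argument applies near $x_+$.

On the rest of $J$ we have $|Q|\gg\delta$, because $Q$ is unimodal, and $\phi$ is clearly smooth with $\phi'>0$. Let $\xi(x)$ and $\eta(y)$ be the two sides of \eqref{phi}, so that $\xi=\eta\circ\phi$. By \eqref{wkb}, applied to $Q$ and to $Q_0$, at $y=\phi(x)$ we have
\[
|\{\phi\}|\le|\{\xi\}|+\frac{Q}{Q_0}|\{\eta\}|\ll\frac1\delta+|Q|\,\frac{(\ell+|y|)^2}{|Q_0|^3}.
\]
Let $d=\big|\int_{\pm\ell}^y|Q_0|^{1/2}\big|=\big|\int_{x_\pm}^x|Q|^{1/2}\big|$, where $\pm$ is the sign of $y$. The first expression gives
\[
d\le\big||y|-\ell\big|\,|Q_0(y)|^{1/2}=\frac{|Q_0(y)|^{3/2}}{\ell+|y|}.
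\]
By \eqref{Qprime}, the function $|Q|^{3/2}(\delta+|Q|)^{-1/2}$ has derivative $O(|Q|^{1/2})$, so the second expression gives $d\gg|Q(x)|$. Therefore $|\{\phi\}|\ll1/\delta+|Q|/d^2\ll1/\delta$.
\end{proof}

Let $\psi(y)=y-\lfloor y\rfloor-\frac12$ and $\nu(t)=\#\{k:t_k\le t\}$, and recall that $v_+<0$.

\begin{corollary}\label{cor}
\textup{(a)} The sum of $|\mu_k-E_k|$ over all $k$ with $\min(\mu_k,E_k)\le0$ is $O(h\log^2\lambda)$.

\textup{(b)} For fixed $L$ there is a constant $C$ such that, for $0\le E\le L$,
\[
-2\psi\big(\tfrac\lambda2A(E)-Ch\big)-2Ch\le r(E)\le-2\psi\big(\tfrac\lambda2A(E)+Ch\big)+2Ch .
\]
\end{corollary}

\begin{proof}
(a) By Proposition \ref{BS} and monotonicity, these indices have $E_k\le1$. By Lemma \ref{action}, for $\eta\ge h$ only $O(\lambda\eta\log\lambda)$ of them satisfy $\delta(E_k)\le\eta$. So each of the $O(\log\lambda)$ dyadic ranges of $h+\delta(E_k)$ contributes $O(h\log\lambda)$.

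(b) If $v_+/2\le E_k\le L+1$, then $\mu_k=E_k+O(h^2)$, so $\lambda A(\mu_k)=t_k+O(h)$. By monotonicity in $k$, it follows that $n(E)$ lies between the two numbers $\nu(\lambda A(E)\pm2Ch)$. For $t\ge\lambda A(v_+)+1$ we have $\nu(t)=2\lfloor t/2\rfloor+1=t-2\psi(t/2)$.
\end{proof}

\section{Proofs of the main results}
Section \ref{sawtooth} contains the only number-theoretic estimate that we need. Theorem \ref{thm1} is proved in Section \ref{remainder}, and Theorem \ref{thm2} in Section \ref{density}. From now on, $t_k$, $E_k$, $\mu_k$ and $\nu$ refer to $V_1$.

\subsection{Sums of the sawtooth function}\label{sawtooth}
The inequalities of Erd\H{o}s--Tur\'an and Koksma \cite[Chapter 2, Theorems 2.5 and 5.1]{KN} give, for real $y_1,\dots,y_n$ and any integer $M\ge1$,
\begin{equation}\label{ET}
\Big|\sum_k\psi(y_k)\Big|\ll\frac nM+\sum_{m=1}^M\frac1m\Big|\sum_ke^{2\pi imy_k}\Big| .
\end{equation}
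Van der Corput's test \cite[Chapter 1, Theorem 2.7]{KN} states that if $\alpha<\beta$ are integers, $f\in C^2[\alpha,\beta]$ is real and $|f''|\ge\rho>0$, then
\begin{equation}\label{VDC}
\Big|\sum_{j=\alpha}^\beta e^{2\pi if(j)}\Big|\ll\big(|f'(\beta)-f'(\alpha)|+1\big)\big(\rho^{-1/2}+1\big).
\end{equation}
The constants in both inequalities are absolute.

\begin{lemma}\label{sum}
Assume the hypothesis of Theorem \ref{thm1}. If $ht_n\le A_1(0)$ and $\epsilon_0,\dots,\epsilon_n$ are real numbers with $\sum|\epsilon_k|\ll\lambda^{1/3}$, then
\[
\sum_{k=0}^n\psi\big(\tfrac\lambda2g(ht_k)+\epsilon_k\big)=O(\lambda^{2/3}).
\]
\end{lemma}

\begin{proof}
For $1\le m\le\lambda$ let $S_m=\sum_{k\le n}e^{\pi im\lambda g(ht_k)}$. The $t_k$ form at most four arithmetic progressions $2j+t^*$. On each of them the phase $f(j)=\frac12m\lambda g(h(2j+t^*))$ has $f'=mg'$ and $f''=2mhg''$. Consider an interval, not containing $b$, on which $|g''|\gg\tau$ for some $\tau\le1$, and on which $g'$ varies by at most $v$. By \eqref{VDC}, the terms with $ht_k$ in this interval contribute
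\[
\ll(mv+1)\Big(\frac\lambda{m\tau}\Big)^{1/2}.
\]
Remove the point $b$ and small fixed neighbourhoods of the zeros of $g''$. By Lemma \ref{curve}, what remains is a finite union of intervals with $\tau\asymp1$ and $v\ll1$. They contribute $O((m\lambda)^{1/2})$.

Near a zero $z$, the terms with $|ht_k-z|\le\tau_0=(m\lambda)^{-1/3}$ number $O(\lambda^{2/3}m^{-1/3})$. On each dyadic interval $\tau<\pm(t-z)\le2\tau$ we have $|g''|\asymp\tau$ and $v\ll\tau^2$, which gives $(m\lambda)^{1/2}\tau^{3/2}+(\lambda/m)^{1/2}\tau^{-1/2}$. Summing over $\tau=2^j\tau_0\ll1$, we conclude that
\[
|S_m|\ll(m\lambda)^{1/2}+\lambda^{2/3}m^{-1/3}.
\]
Inserting the $\epsilon_k$ changes the $m$-th exponential sum by at most $2\pi m\sum|\epsilon_k|$. So \eqref{ET} bounds the sum in the lemma by a multiple of
\[
\lambda/M+(M\lambda)^{1/2}+\lambda^{2/3}+M\lambda^{1/3},
\]
and we take $M=\lceil\lambda^{1/3}\rceil$.
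\end{proof}

\subsection{Estimate of the remainder}\label{remainder}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Corollary \ref{cor}(b), $r_1(0)r_2(0)=O(1)$. In view of Lemma \ref{identity} and the symmetry of the indices, it is enough to bound $I_1$ and $\Sigma_1$.

In $I_1$, replace $n_1(E)$ by $\#\{k:E_k\le E\}=\nu(\lambda A_1(E))$. By Corollary \ref{cor}(a), the error is $O(\log^2\lambda)$. Substituting $t=A_1(E)$ and using \eqref{gprime}, we get
\[
I_1=-\lambda\int_0^{A_1(0)}\big(\nu(\lambda t)-\lambda t\big)\,g'(t)\,dt+O(\log^2\lambda).
\]
The function $\nu(t)-t$ is bounded. Its integral over $[k,k+1]$ is $k+\frac12-t_k$, which equals $0$ for $k+\frac12<\lambda b$ and $(-1)^k/2$ afterwards. Hence it has a bounded primitive. Since $g'$ is bounded and piecewise monotone, an integration by parts gives $I_1=O(\log^2\lambda)$.

By Corollary \ref{cor}(b), each term of $\Sigma_1$ is bounded, and only $O(1)$ indices satisfy $\mu_k\le0<E_k$. Discard these. The remaining indices form a segment $0\le k\le n$ with $ht_n\le A_1(0)$, and for them
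\[
A_2(-\mu_k)=g(ht_k)+O(|\mu_k-E_k|).
\]
Now apply Corollary \ref{cor}(b) to $r_2$. Up to $O(1)$, it bounds $\Sigma_1$ from above and from below by sums
\[
-2\sum_{k=0}^n\psi\big(\tfrac\lambda2g(ht_k)+\epsilon_k^\pm\big),\qquad|\epsilon_k^\pm|\ll\lambda|\mu_k-E_k|+h .
\]
By Corollary \ref{cor}(a), $\sum|\epsilon_k^\pm|\ll\log^2\lambda$. Lemma \ref{sum} gives $\Sigma_1=O(\lambda^{2/3})$.
\end{proof}

\subsection{Density of nondegenerate metrics}\label{density}

\begin{proof}[Proof of Theorem \ref{thm2}]
For the pair $(U_1+s,U_2)$, the curve $\pi^{-1}\gamma$ consists of the points $(A_1(E),A_2(s-E))$. We treat the arc $\min V_1\le E\le\max V_1$. The arc corresponding to $[c_4,c_3]$ is treated symmetrically, with all ratios inverted. This is harmless, since $\pm\alpha^{\pm1}$ are typical for almost every $\alpha$.

Put $\Lambda_i=A_i''/A_i'$. On $(\max V_2,\infty)$ we have $\Lambda_2<0$. Also $\Lambda_2'>0$ there, because the Cauchy--Schwarz inequality gives $A_2'A_2'''\ge3(A_2'')^2$. By \eqref{gprime}, the curvature vanishes exactly when
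\[
\Lambda_1(E)+\Lambda_2(s-E)=0 .
\]
This equation determines $s=\sigma(E)$ as a smooth function on a relatively open set of $E$. At a solution, the $E$-derivative of the left side is $-\Lambda_2'\sigma'(E)$. So the zero is simple unless $\sigma'(E)=0$. Sard's theorem and Lemma \ref{curve} give condition (1) of Definition \ref{nondeg} for almost every $s$.

The slope at a zero is $-p(E)$, where $p(E)=A_2'(\sigma(E)-E)/A_1'(E)$, and $(\log p)'=\Lambda_2\sigma'$. Thus $p$ is a local diffeomorphism wherever $\sigma'\ne0$. The points of that set at which the slope is not typical form a null set, and so does their image under $\sigma$. This gives condition (2).

Conditions (3) and (4) concern $A_2'(s-\min V_1)/A_1'(\min V_1)$ and $A_2(s-\max V_1)/A_1(\max V_1)$. Both have nonvanishing derivative in $s$, so they are typical for almost every $s$.
\end{proof}

\section{Tori of revolution}

\subsection{The case $U_2=0$}
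The argument also gives the estimate of \cite{L} for tori of revolution, again without Diophantine conditions.

\begin{theorem}
Let $U_1>0$ be a single well and $U_2=0$. If all zeros of $\kappa$ in $(c_2,c_1]$ are simple, then $R(\lambda)=O(\lambda^{2/3})$.
\end{theorem}

\begin{proof}
Now $V_2=-c_0$ is constant, and $A_2(E)=\pi^{-1}a_2(E+c_0)_+^{1/2}$. The eigenvalues of $P_2$ satisfy $\lambda A_2(\mu_k^{(2)})=2\lceil k/2\rceil$ exactly, so Corollary \ref{cor} holds for $V_2$. Since $A_2'>0>A_2''$ on $[0,\infty)$, the bounds for $I_1$ and $\Sigma_1$ are unchanged. For $I_2$ and $\Sigma_2$, the role of $g$ is played by $t\mapsto A_1(c_0-\pi^2t^2/a_2^2)$ on $[0,A_2(0)]$. By Lemma \ref{action}, this function is smooth and has strictly negative second derivative, so Sections \ref{sawtooth} and \ref{remainder} apply to it.
\end{proof}

\end{document}
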